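\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]

\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\tail}{{\rm tail}}
\newcommand{\eps}{\varepsilon}

\title{The maximum SNPR distance between two phylogenetic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subnet prune and regraft (SNPR) operation turns the set of rooted binary phylogenetic networks on a fixed leaf set into a metric space. It has been an open question how far apart two networks with $n$ leaves and $k$ reticulations can be in this space. In this paper, we show that the answer is asymptotically $n+2k$ if $k\le n$ and $\frac32(n+k)$ if $k\ge n$. The answer is the same if only tail moves, which preserve the number of reticulations, are allowed. We also show that the space of tree-child networks with $n$ leaves has diameter $2n-O(\sqrt n)$. The proofs adapt the agreement digraphs and extensions of Kelk, Linz, and Semple. We combine these with a probabilistic argument that aligns two unlabelled binary forests while respecting a prescribed order.
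\end{abstract}

\section{Introduction}

Methods that infer a phylogenetic tree or network from data commonly walk through a space of candidates by making one small rearrangement at a time. The diameter of such a space is the number of steps that are needed, in the worst case, to get from one candidate to another. It also sets the scale against which a rearrangement distance is judged to be large or small. For trees, the diameter is well understood because the distances can be expressed in terms of agreement forests~\cite{bordewich05}. Ding, Gr\"unewald, and Humphries~\cite{ding11} used this to show that the diameter for unrooted trees with $n$ leaves is $n-\Theta(\sqrt n)$ under subtree prune and regraft. Atkins and McDiarmid~\cite{atkins19} obtained the same estimate for rooted trees under rooted subtree prune and regraft (rSPR).

Bordewich, Linz, and Semple~\cite{bordewich17} extended rSPR to rooted binary phylogenetic networks. Their subnet prune and regraft (SNPR) operation adds a reticulation edge, deletes one, or relocates the tail of an edge. An operation of the last kind is called a {\it tail move}. They showed that the space of all networks with $n$ leaves is connected and has unbounded diameter, and that the space of tree-child networks~\cite{cardona09} has a diameter that is linear in $n$. As the whole space is unbounded, Janssen~\cite[Section 2.3]{janssen21} raised the question of the maximum SNPR distance between two networks in the same {\it tier}, that is, with the same number $k$ of reticulations, when the networks in between may belong to any tier. We denote this maximum by $\Delta(n,k)$. We write $\Delta_\tail(n,k)$ for the corresponding maximum when only tail moves are allowed, which is the diameter of the tier itself.

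To our knowledge, the existing bounds on the diameters of tiers leave a gap of a constant factor as soon as $k$ is of order $n$. Deleting $k$ reticulation edges from each of two networks and comparing the resulting trees gives $\Delta(n,k)\le n+2k-\Omega(\sqrt n)$. For tail moves on networks without parallel edges, Janssen et al.~\cite{janssen18} bounded the diameter from below by $n-\Theta(\sqrt n)$ and from above by $3(n+2k)$. Further bounds have been obtained for head moves~\cite{janssen21} and for unrooted networks~\cite{francis18,janssen19}, and surveys can be found in~\cite{janssen-phd,klawitter-phd}. Moreover, shortest SNPR sequences may be forced to leave the tier of their end points~\cite{klawitter19b}, and so it is not clear in advance that $\Delta(n,k)$ and $\Delta_\tail(n,k)$ are close.

In this paper, we determine both quantities asymptotically for all $n$ and $k$. As in~\cite{bordewich17}, networks may have parallel edges. Set
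$$\mu(n,k)=\min\left\{n+2k,\ \tfrac32(n+k)\right\}.$$
Our main result is the following theorem.

\begin{theorem}\label{t:main}
For all $n\ge1$ and $k\ge0$,
$$\mu(n,k)-O\big(\sqrt{n+k}\big)\le\Delta(n,k)\le\Delta_\tail(n,k)\le\mu(n,k)+O\left(\frac{k}{\log(k+2)}\right).$$
In particular, $\Delta(n,k)$ and $\Delta_\tail(n,k)$ are both $(1+o(1))\mu(n,k)$ as $n+k\to\infty$.
\end{theorem}

\noindent Thus, for $k\le n$, removing all reticulations and inserting them again is essentially optimal in the worst case. In this range, we also obtain the order of the second term.

\begin{corollary}\label{c:main}
Uniformly for $0\le k\le n$, we have $\Delta(n,k)=n+2k-\Theta(\sqrt n)$ as $n\to\infty$.
\end{corollary}

\noindent For tree-child networks, which have at most $n-1$ reticulations, the behaviour changes already at $k=n/2$.

\begin{theorem}\label{t:tc}
Let $X$ be a set of $n$ leaves.
\begin{enumerate}[{\rm (i)}]
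\item Any two tree-child networks on $X$ with $k$ and $k'$ reticulations are connected by an SNPR sequence of length at most $\min\{n+k+k',2n\}$ in which every network is tree-child.
\item For each $k\le n-1$, there are two tree-child networks on $X$ with $k$ reticulations whose SNPR distance is at least $\min\{n+2k,2n\}-O(\sqrt n)$.
\end{enumerate}
In particular, the space of tree-child networks on $X$ has diameter $2n-O(\sqrt n)$.
\end{theorem}

Our starting point is the work of Kelk, Linz, and Semple~\cite{kelk25}, who bounded a weighted SNPR distance between two given tree-child networks. They embed a common digraph in both networks, extend it towards the root, and count the edges that are left out. For their upper bound, they repeatedly regraft a lowest such edge, which cannot create a directed cycle. For their lower bound, they carry a common digraph along an SNPR sequence. Lemmas~\ref{l:agree} and~\ref{l:track} below adapt these two arguments to arbitrary networks and to the unweighted distance. As in Klawitter's agreement graphs~\cite{klawitter19}, our common digraphs may have dangling edges. The examples for the lower bounds use the arrangement of leaves in rows and columns from~\cite{atkins19,ding11}.

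The main new difficulty is that reticulations are unlabelled. When $k>n$, we must choose a bijection between the reticulations of the two networks that preserves about $(k-n)/2$ adjacencies. It must also be compatible enough with their ancestor relations for the moves to be carried out. This is the purpose of Lemma~\ref{l:align}.

The remaining sections are arranged as follows. Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:anchor} introduces anchorings, which take the place of extensions, and Section~\ref{sec:forests} contains two lemmas about forests. The upper and lower bounds of Theorem~\ref{t:main} are established in Sections~\ref{sec:upper} and~\ref{sec:lower}, respectively. We prove Theorem~\ref{t:tc} in Section~\ref{sec:tc} and list some open problems in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a set of size $n\ge1$, logarithms are to base two, and all implied constants are absolute. We write $\eps(k)=k/\log(k+2)$, and note that $\eps$ is increasing.\\

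\noindent{\bf Phylogenetic networks.} A {\it (rooted binary phylogenetic) network} on $X$ is an acyclic digraph, possibly with parallel edges, whose vertices are of four kinds. There is one {\it root} $\rho$, with in-degree zero and out-degree one. The {\it leaves} have in-degree one and out-degree zero, and they are the elements of $X$. Every other vertex is a {\it tree vertex}, with in-degree one and out-degree two, or a {\it reticulation}, with in-degree two and out-degree one. We do not distinguish between networks that are isomorphic by a map fixing $X$. The edge leaving $\rho$ is the {\it root edge}. A network is {\it tree-child} if every vertex outside $X$ has a child that is not a reticulation. A {\it tree} is a network without reticulations, and a {\it caterpillar} is a tree whose tree vertices form a directed path.\\

\noindent{\bf The SNPR operation.} An {\it SNPR} is one of the following three operations~\cite{bordewich17}.
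\begin{enumerate}[(1)]
\item A {\it tail move} deletes an edge $(u,v)$ for which $u$ is a tree vertex, suppresses $u$, subdivides an edge with a new vertex $u'$, and adds $(u',v)$. We say that $(u,v)$ is {\it regrafted} to the subdivided edge.
\item An SNPR$^-$ deletes an edge from a tree vertex to a reticulation and suppresses both of its end vertices.
\item An SNPR$^+$ subdivides edges twice and adds an edge between the two new vertices.
\end{enumerate}
In each case, the result must be acyclic. Every SNPR can be undone by an SNPR, and every tail move by a tail move. We write $d(\cN,\cN')$ for the least number of SNPRs, and $d_\tail(\cN,\cN')$ for the least number of tail moves, that transform $\cN$ into $\cN'$. So $\Delta(n,k)$ and $\Delta_\tail(n,k)$ are the maxima of $d$ and $d_\tail$ over all pairs of networks on $X$ with $k$ reticulations, and clearly $\Delta(n,k)\le\Delta_\tail(n,k)$.\\

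\noindent{\bf Components and ends.} We use the decomposition of a network into tree components (cf.~\cite{gunawan17}). Let $\cN$ be a network on $X$ with a set $R$ of $k$ reticulations. Give the two edges entering each $r\in R$ the names $r^1$ and $r^2$. To {\it split} $r$ is to give these edges two new heads, which we also call $r^1$ and $r^2$, while $r$ keeps its outgoing edge. Set
$$B=R\cup\{\rho\}\qquad\text{and}\qquad Y=X\cup\{r^1,r^2:r\in R\}.$$
The $n+2k$ elements of $Y$ are the {\it ends} of $\cN$, and $r^1$ and $r^2$ {\it belong} to $r$. Splitting all reticulations leaves one tree $\cN_b$ with root $b$ for each $b\in B$. We call these trees the {\it components} of $\cN$. Their leaf sets are non-empty and partition $Y$. For $S\subseteq Y$, let $\cN_b|S$ be the tree that $\cN_b$ induces on those of its ends that lie in $S$.

The {\it component digraph} of $\cN$ has vertex set $B$ and an edge $(b,r)$ for each end $r^i$ in $\cN_b$. It is acyclic, and a topological order of it is called a {\it topological order for $\cN$}. Conversely, a family of trees indexed by $B$ whose leaf sets partition $Y$ defines a network whenever its component digraph is acyclic. Therefore, pruning an end from its component and regrafting it anywhere in any component is a tail move, provided that the end was not alone in its component and the new component digraph is acyclic. We call this {\it moving} the end. For a leaf, acyclicity is automatic.

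Lastly, two networks on $X$ with $k$ reticulations are {\it aligned} if we have identified their reticulations by some bijection and named the edges entering them. Aligned networks have the same sets $B$ and $Y$.

\section{Anchorings and tail moves}\label{sec:anchor}

We begin by showing that, if two networks agree on a set of ends that meets every component, then each remaining end has to be moved at most once.

\begin{lemma}\label{l:agree}
Let $\cN$ and $\cM$ be aligned networks, and let $S\subseteq Y$. Suppose that, for each $b\in B$, the trees $\cN_b|S$ and $\cM_b|S$ are non-empty and equal. Then
$$d_\tail(\cN,\cM)\le|Y-S|.$$
\end{lemma}

\begin{proof}
We use induction on $|Y-S|$, the case $S=Y$ being trivial. If $Y-S$ contains a leaf, let $y$ be such a leaf. Otherwise, fix a topological order for $\cN$, and let $y\in Y-S$ belong to a reticulation $r$ that is as late as possible in this order. Let $\cM_b$ be the component of $\cM$ that contains $y$.

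Suppose that $y$ belongs to $r$. By the choice of $r$, each edge of the component digraph of $\cN$ that can be reached from $r$ comes from an end in $S$. Hence it is also an edge of the component digraph of $\cM$. As $(b,r)$ is an edge of the latter digraph, which is acyclic, $b$ is neither $r$ nor a descendant of $r$ in $\cN$.

In both cases, then, moving $y$ into $\cN_b$ creates no directed cycle. Also, $y$ is not alone in its component of $\cN$, since that component meets $S$. As $\cN_b|S=\cM_b|S$, we can regraft $y$ so that the new component and $\cM_b$ induce the same tree on $S\cup\{y\}$. The hypothesis now holds for $S\cup\{y\}$, and the lemma follows by induction.
\end{proof}

An {\it anchoring} of $\cN$ is a map $f\colon B\to Y$ such that $f(b)$ is an end of $\cN_b$ for each $b\in B$. It is necessarily injective. The paths from $b$ to $f(b)$ fit together into trees that are directed towards the leaves of $\cN$ and contain all reticulations. They play the part of an extension in~\cite{kelk25}, and the $n+k-1$ ends outside $f(B)$ play the part of the edges that an extension leaves out.

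Two networks need not have a common anchoring, and so we compare two different ones. Let $f$ and $f'$ be anchorings of aligned networks $\cN$ and $\cN'$, and let $\prec$ be a topological order for $\cN'$. An element $b\in B$ is {\it stable} if $f(b)=f'(b)$. It is {\it obstructed} if
\begin{enumerate}[(O1)]
\item $f(b)=f'(c)$ for some $c\ne b$, or
\item $f(b)$ belongs to a reticulation $r$ with $r\preceq b$.
\end{enumerate}
Observe that a stable element is not obstructed.

\begin{lemma}\label{l:two}
In this setting, suppose that $\sigma$ elements of $B$ are stable, that $\omega$ elements are obstructed, and that at least $\omega$ leaves lie outside $f(B)\cup f'(B)$. Then
$$d_\tail(\cN,\cN')\le n+2k-\sigma+\omega.$$
\end{lemma}

\begin{proof}
For each obstructed $b$, take a different leaf outside $f(B)\cup f'(B)$, move it into $\cN_b$, and make it the new value of $f(b)$. This takes at most $\omega$ tail moves, does not change the set of stable elements, and leaves no element obstructed. We may therefore assume that $\omega=0$.

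Let $J$ be the set of the $k+1-\sigma$ elements that are not stable. Obtain $\cM$ from $\cN'$ by removing the ends in $f(J)$ from their components and attaching $f(b)$ anywhere in the component with root $b$, for each $b\in J$. As (O1) never holds, $f(J)$ is disjoint from $f'(B)$, and so no component becomes empty. As (O2) never holds, $\prec$ is a topological order of the new component digraph. Thus $\cM$ is a network, and both $f$ and $f'$ are anchorings of $\cM$. Applying Lemma~\ref{l:agree} with $S=f(B)$ and then with $S=Y-f(J)$ gives
$$d_\tail(\cN,\cM)\le n+k-1\qquad\text{and}\qquad d_\tail(\cM,\cN')\le k+1-\sigma.$$
The lemma follows by adding these inequalities.
\end{proof}

\section{Aligning two forests}\label{sec:forests}

To apply Lemma~\ref{l:two}, we need an alignment with many stable and few obstructed elements. This section provides the tools for finding one. Given a linear order on the vertices of a digraph, an edge is {\it forward} if its tail precedes its head. The {\it width} of a set of forward edges is the maximum, over all initial segments $I$ of the order, of the number of these edges that leave $I$. The first lemma rests on the familiar device of dealing with the larger of two branches first (cf.~\cite{sethi70}).

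\begin{lemma}\label{l:order}
Let $G$ be an acyclic digraph with $q\ge1$ vertices, each of in-degree at most two. Then we can select one outgoing edge of each vertex that is not a sink, and a topological order of $G$, so that the selected edges have width at most $1+\log q$.
\end{lemma}

\begin{proof}
We use induction on $q$, the case $q=1$ being trivial. First suppose that $G$ has sinks $c_1,\ldots,c_a$ with $a\ge2$. Let $V_i$ be the set of vertices that can reach $c_i$ but no $c_j$ with $j>i$. Then $c_i$ is the only sink of $G[V_i]$, and no edge goes from $V_i$ to $V_j$ with $j>i$. Apply the induction assumption to each $G[V_i]$, and concatenate the orders of $V_a,\ldots,V_1$. This has the required properties.

Now suppose that $G$ has a unique sink $c$. Each sink of $G-c$ is a parent of $c$, and so $G-c$ has one or two sinks. If it has one, apply the induction assumption to $G-c$, append $c$, and select an edge from this sink to $c$. The sink is the last vertex of $G-c$, and so the bound on the width still holds.

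If $G-c$ has two sinks $c_1$ and $c_2$, define $V_1$ and $V_2$ for $G-c$ as above. The vertices that reach only $c_1$ and those that reach only $c_2$ form disjoint sets, and so we can number the sinks so that $|V_1|\le q/2$. Apply the induction assumption to $G[V_2]$ and $G[V_1]$, use the order $V_2,V_1,c$, and also select an edge from each of $c_1$ and $c_2$ to $c$. Since $c_i$ is last in $V_i$, the width is at most
$$\max\{1+\log|V_2|,\ 2+\log|V_1|\}\le1+\log q.\qedhere$$
\end{proof}

A {\it marked forest} is an acyclic digraph whose edges have {\it type} $1$ or $2$, and in which each vertex has at most one outgoing edge and at most one incoming edge of each type. Let $F$ and $F'$ be marked forests on the same vertex set. An edge of $F$ is {\it common} if $F'$ has an edge with the same tail, head, and type. It {\it clashes} with an edge of $F'$ that has the same head and type but a different tail.

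If the vertices of two marked forests were identified at random, very few edges would be common. The next lemma shows that we can do as well as if two edges of the same type always had the same tail once their heads had been identified.

\begin{lemma}\label{l:align}
There is a constant $\gamma$ with the following property. Let $F$ and $F'$ be marked forests with $q\ge1$ vertices each, and with $m_i$ and $m'_i$ edges of type $i$, respectively. Let $\prec$ be a linear order on the vertices of $F'$ in which the edges of $F'$ are forward and have width at most $1+\log q$. Then the vertices of $F$ can be identified with those of $F'$ so that
\begin{enumerate}[{\rm (i)}]
\item at least $(m_1m_1'+m_2m_2')/q-\gamma\eps(q)$ edges of $F$ are common, and
\item at most $\gamma\eps(q)$ edges of $F$ are not forward or clash with an edge of $F'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By increasing $\gamma$, we may assume that $q$ is large. Set
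$$L=\lfloor(\log q)/40\rfloor,\qquad t=\lfloor q^{4/5}\rfloor,\qquad\delta=q^{3/5},\qquad s=\lceil2\delta+1+\log q\rceil.$$

We first cut the forests into small trees. Choose a vertex that can be reached from at least $L/2$ vertices, counting itself, while none of its parents can. Then it can be reached from at most $L$ vertices. Delete its outgoing edge, if there is one, set its tree aside, and repeat for as long as possible. In this way, we obtain forests $F_0$ from $F$ and $F'_0$ from $F'$ whose trees have at most $L$ vertices, by deleting at most $2q/L=O(\eps(q))$ edges from each.

The marked trees with $j$ vertices are counted by the $j$-th Catalan number, which is at most $4^{j-1}$. So the trees of $F_0$ fall into fewer than $4^L\le q^{1/20}$ isomorphism classes. Let $T$ be the marked forest that contains $\lfloor\nu/t\rfloor$ copies of each tree that occurs $\nu$ times in $F_0$. Then $F_0$ consists of $t$ copies of $T$ and a remainder with at most $tL4^L$ vertices. Writing $\eta$ for the number of vertices of $T$, we have
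\begin{equation}\label{e:eta}
0\le q-t\eta=O(q^{9/10})\qquad\text{and}\qquad1\le\eta=O(q^{1/5}).
\end{equation}

We next give each vertex of $F'$ a {\it role}, which is a vertex of $T$. For $i\in\{1,2\}$, the map that sends the head of each edge of type $i$ in $T$ to its tail is injective. Extend it to a permutation $\pi_i$ of the vertices of $T$, as in the completion of a graph to a covering~\cite{stallings83}. Choose the roles of the sinks of $F'_0$ independently and uniformly at random. Whenever the head of an edge of type $i$ in $F'_0$ has role $v$, give its tail the role $\pi_i(v)$. Let $V_v$ be the set of vertices with role $v$, and let $I_i$ be the set of heads of the edges of type $i$ in $F'_0$.

\begin{sublemma}\label{s:roles}
The roles can be chosen so that $\big||V_v\cap I|-|I|/\eta\big|\le\delta$ whenever $v$ is a vertex of $T$, and $I$ is $I_1$, $I_2$, or an initial segment of $\prec$.
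\end{sublemma}

\begin{proof}
As $\pi_1$ and $\pi_2$ are permutations, the role of each vertex is uniformly distributed. So $|V_v\cap I|$ has mean $|I|/\eta$. It is a sum of independent terms, one for each tree of $F'_0$, and each term lies between zero and the size of its tree. The squares of these sizes sum to at most $qL$. By Hoeffding's inequality~\cite{hoeffding63}, the stated bound fails for a given pair $(v,I)$ with probability at most $2\exp(-2\delta^2/(qL))=2\exp(-2q^{1/5}/L)$. There are only $O(q^{6/5})$ pairs.
\end{proof}

Fix such roles. Let $(u,v)$ be an edge of $T$, and let $i$ be its type. An edge of type $i$ in $F'_0$ has its tail in $V_u$ if and only if it has its head in $V_v$. Let $M_{uv}$ be the matching formed by these edges.

\begin{sublemma}\label{s:match}
$M_{uv}$ extends to a matching $\Gamma_{uv}$ of forward edges from $V_u$ to $V_v$ that covers all but at most $s$ vertices of $V_v$.
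\end{sublemma}

\begin{proof}
Let $A_u\subseteq V_u$ and $A_v\subseteq V_v$ be the sets of vertices not covered by $M_{uv}$, and let $I$ be an initial segment. The edges of $M_{uv}$ are forward, and at most $1+\log q$ of them leave $I$. Hence, by~\ref{s:roles},
$$|A_u\cap I|-|A_v\cap I|\ge|V_u\cap I|-|V_v\cap I|-(1+\log q)\ge-s.$$
So, whenever $A_v$ has a $(j+s)$-th element, $A_u$ has a $j$-th element that precedes it. Join these two vertices for each such $j\ge1$.
\end{proof}

Give the edges of $\Gamma_{uv}$ the type of $(u,v)$, and let $\Gamma$ be the union of these matchings over all edges of $T$. By construction, no edge of $\Gamma$ clashes with an edge of $F'_0$. Let $m_i(T)$ be the number of edges of type $i$ in $T$. Then $t\,m_i(T)=m_i-O(\eps(q))$ and $|I_i|=m_i'-O(\eps(q))$. By~\ref{s:roles} and~\eqref{e:eta}, the number of edges of $F'_0$ in $\Gamma$ is therefore at least
\begin{equation}\label{e:common}
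\sum_{i=1}^2m_i(T)\left(\frac{|I_i|}{\eta}-\delta\right)\ge\sum_{i=1}^2\frac{t\,m_i(T)\,|I_i|}{q}-\eta\delta\ge\frac{m_1m_1'+m_2m_2'}{q}-O(\eps(q)).
\end{equation}

It remains to turn $\Gamma$ into $t$ copies of $T$. As $t\eta\le q$, we can choose pairwise disjoint sets $W_v$ of $t$ vertices of $F'$, one for each vertex $v$ of $T$, such that $W_v\subseteq V_v$ or $V_v\subseteq W_v$. By~\ref{s:roles}, each $|V_v|$ is within $\delta$ of $q/\eta$. So the sets $V_v-W_v$ contain at most $q-t\eta+\eta\delta=O(q^{9/10})$ vertices in total. Each of these vertices meets at most three edges of $\Gamma$, and we discard those edges. For each edge $(u,v)$ of $T$, complete what is left of $\Gamma_{uv}$ arbitrarily to a perfect matching from $W_u$ to $W_v$ of the same type. Since $|\Gamma_{uv}|\ge t-\delta-s$ by~\ref{s:match}, this adds at most $\eta(\delta+s)+O(q^{9/10})=O(q^{9/10})$ edges altogether.

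Because $T$ is a forest, the union of these perfect matchings consists of $t$ disjoint copies of $T$. Identify them with the $t$ copies of $T$ in $F_0$, and identify the remaining vertices of $F$ and $F'$ arbitrarily. Now all but $O(q^{9/10})$ edges of $\Gamma$ are edges of $F$, and so~\eqref{e:common} gives (i). Moreover, all but $O(\eps(q))$ edges of $F$ are edges of $\Gamma$. An edge of $\Gamma$ is forward, and it can clash only with one of the $O(\eps(q))$ edges deleted from $F'$. Each deleted edge clashes with at most one edge of $F$, and so (ii) holds as well.
\end{proof}

\section{Bounding the diameter from above}\label{sec:upper}

In this section, we establish the last inequality of Theorem~\ref{t:main}. We first do so for networks that have enough spare leaves. Let $\gamma$ be the constant of Lemma~\ref{l:align}.

\begin{proposition}\label{p:spare}
Let $\cN$ and $\cN'$ be networks on $X$ with $k$ reticulations. Suppose that there is a set $Z$ of at least $\gamma\eps(k)+1$ leaves that lie in both $\cN_\rho$ and $\cN'_\rho$. Then
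$$d_\tail(\cN,\cN')\le\mu(n,k)+2\gamma\eps(k).$$
\end{proposition}

\begin{proof}
We construct an alignment and anchorings $f$ of $\cN$ and $f'$ of $\cN'$ at the same time. Let $f(\rho)=f'(\rho)$ be an element of $Z$.

We start at the bottom of the networks. Let $P$ be the set of reticulations that have been identified so far, which is initially empty, and let $Y_P=X\cup\{r^1,r^2:r\in P\}$. A reticulation of $\cN$ or $\cN'$ outside $P$ is {\it lowest} if all ends in its component lie in $Y_P$. Suppose that some end $y$ lies in the component of a lowest reticulation of $\cN$ and also in that of a lowest reticulation of $\cN'$. Then identify these two reticulations, call the result $b$, add $b$ to $P$, and set $f(b)=f'(b)=y$. Repeat this step for as long as possible.

When the process stops, let $p=|P|$ and $q=k-p$, and let $a$ and $a'$ be the numbers of lowest reticulations of $\cN$ and $\cN'$. The components of these $a+a'$ reticulations have pairwise disjoint sets of ends, all contained in $Y_P-f(P)$. Therefore
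\begin{equation}\label{e:sinks}
a+a'\le|Y_P|-p=n+p.
\end{equation}
If $q=0$, then all $k+1$ elements of $B$ are stable, and the result follows from Lemma~\ref{l:two}. So assume that $q\ge1$.

Let $G$ and $G'$ be the subgraphs of the component digraphs of $\cN$ and $\cN'$ that are induced by the reticulations outside $P$. Their sinks are the lowest reticulations. Apply Lemma~\ref{l:order} to $G$ and to $G'$, and let $F$ and $F'$ be the spanning forests formed by the selected edges. An edge $(b,r)$ of $F$ comes from an end $r^i$ of $\cN_b$. Give this edge type $i$, and set $f(b)=r^i$. By interchanging the names $r^1$ and $r^2$ where necessary, we may assume that each head of an edge of type $2$ is also the head of an edge of type $1$. For a lowest reticulation $b$ of $\cN$, let $f(b)$ be any end of $\cN_b$. Define the types in $F'$ and the remaining values of $f'$ in the same way. Then $F$ and $F'$ are marked forests and, in the notation of Lemma~\ref{l:align},
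$$m_1\ge m_2,\qquad m_1'\ge m_2',\qquad m_1+m_2=q-a,\qquad m_1'+m_2'=q-a'.$$

Let $\prec$ list $\rho$ first, then the vertices of $G'$ in the order given by Lemma~\ref{l:order}, and lastly the elements of $P$ in the reverse of the order in which they were added. This is a topological order for $\cN'$. Complete the alignment by identifying the vertices of $F$ and $F'$ as in Lemma~\ref{l:align}. Let $\sigma$ and $\omega$ be the numbers of stable and obstructed elements.

\begin{sublemma}\label{s:stable}
$\sigma\ge\frac12(k-n)-\gamma\eps(k)$.
\end{sublemma}

\begin{proof}
The elements of $P$ and the tails of the common edges are stable. Since $(m_1-m_2)(m_1'-m_2')\ge0$, we have
$$\frac{m_1m_1'+m_2m_2'}{q}\ge\frac{(q-a)(q-a')}{2q}\ge\frac{q-a-a'}{2}.$$
By Lemma~\ref{l:align}(i) and~\eqref{e:sinks}, it follows that $\sigma\ge p+\frac12(k-2p-n)-\gamma\eps(k)$.
\end{proof}

\begin{sublemma}\label{s:obstructed}
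$\omega\le\gamma\eps(k)$.
\end{sublemma}

\begin{proof}
The elements of $P\cup\{\rho\}$ are stable, and so they are not obstructed. Let $b$ be a lowest reticulation of $\cN$. As $f(b)\in Y_P$, (O2) does not hold. Suppose that $f(b)=f'(c)$ with $c\ne b$. Then $c\notin P\cup\{\rho\}$, because $f$ is injective. As $f'(c)\in Y_P$, it follows that $c$ is a lowest reticulation of $\cN'$. This contradicts the fact that $P$ could not be enlarged. Hence every obstructed element is the tail of an edge of $F$. This edge clashes with an edge of $F'$ if (O1) holds, and it is not forward if (O2) holds. Now apply Lemma~\ref{l:align}(ii).
\end{proof}

Only one element of $Z$ lies in $f(B)\cup f'(B)$, and so Lemma~\ref{l:two} applies by~\ref{s:obstructed}. Combining it with~\ref{s:stable} and $\sigma\ge0$, we get
$$d_\tail(\cN,\cN')\le n+2k-\max\left\{0,\tfrac12(k-n)\right\}+2\gamma\eps(k)=\mu(n,k)+2\gamma\eps(k).\qedhere$$
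\end{proof}

The next two lemmas show that spare leaves are cheap. The first trades a reticulation for a leaf, in the spirit of the bottom-up procedure of Janssen et al.~\cite{janssen18}. Both use the fact that regrafting an edge to the root edge never creates a directed cycle.

\begin{lemma}\label{l:trade}
If $k\ge1$, then $\Delta_\tail(n,k)\le\Delta_\tail(n+1,k-1)+4$.
\end{lemma}

\begin{proof}
Fix $x\in X$, and consider a network on $X$ with $k$ reticulations. If the parent of $x$ is not a reticulation, then it is a tree vertex. In that case, move $x$ to the edge leaving some reticulation, and then regraft the other edge leaving the new parent of $x$ to the root edge. Thus, after at most two tail moves, the parent of $x$ is a reticulation $r$. Splitting $r$ and deleting $r$ and $x$ gives a network on $(X-\{x\})\cup\{r^1,r^2\}$ with $k-1$ reticulations. Each tail move on this smaller network is also a tail move on the original one. The lemma follows by applying this to both networks of a pair.
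\end{proof}

\begin{lemma}\label{l:raise}
Let $\cN$ be a network on $X$, and let $Z$ be a proper subset of $X$. Then at most $2|Z|$ tail moves suffice to bring all of $Z$ into the component with root $\rho$.
\end{lemma}

\begin{proof}
We use induction on $|Z|$. Let $x\in Z$ and $y\in X-Z$. Suppose that the parent of $x$ is a reticulation. A directed path from $\rho$ to $y$ contains an edge $(u,v)$ such that $u$ is an ancestor of $x$ and $v$ is not. Then $u$ is a tree vertex, and we can regraft $(u,v)$ to the edge entering $x$. So, after at most one tail move, the parent of $x$ is a tree vertex. A further tail move takes $x$ to the root edge. Now apply the induction assumption to $Z-\{x\}$ in the network on $X-\{x\}$ that lies below the parent of $x$.
\end{proof}

\begin{proposition}\label{p:upper}
For all $n\ge1$ and $k\ge0$, we have $\Delta_\tail(n,k)\le\mu(n,k)+O(\eps(k))$.
\end{proposition}

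\begin{proof}
Lemma~\ref{l:agree}, with $S$ consisting of one leaf, gives $\Delta_\tail(n,0)\le n-1$ for all $n$. So assume that $k\ge1$, and set $m=\lceil\gamma\eps(k)\rceil+1=O(\eps(k))$. If $k\le m$, then Lemma~\ref{l:trade} gives
$$\Delta_\tail(n,k)\le\Delta_\tail(n+k,0)+4k\le\mu(n,k)+4m.$$
If $k>m$, then it gives $\Delta_\tail(n,k)\le\Delta_\tail(n+m,k-m)+4m$. Given two networks with $n+m$ leaves, apply Lemma~\ref{l:raise} to both with the same set of $m$ leaves, and then apply Proposition~\ref{p:spare}. This shows that
$$\Delta_\tail(n+m,k-m)\le4m+\mu(n+m,k-m)+2\gamma\eps(k).$$
Since $\mu(n+m,k-m)\le\mu(n,k)$, the proposition follows.
\end{proof}

\section{Bounding the diameter from below}\label{sec:lower}

We now show that a short SNPR sequence forces its two end points to have much in common, and then construct two networks that have little in common. In this section, a {\it piece} of a digraph is a connected component of its underlying graph.

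Let $\cN$ and $\cN'$ be networks on $X$ with $k$ reticulations, and let $C$ and $C'$ be sets of edges of $\cN$ and $\cN'$, respectively. A {\it comparison} consists of a set $K$ of reticulations of $\cN$, identified with reticulations of $\cN'$ and with their incoming edges named, together with two digraphs $H$ and $H'$ of the following form:
\begin{itemize}
\item $H$ is obtained from $\cN$ by splitting the reticulations in $K$, deleting one edge entering each other reticulation, and deleting the edges in $C$;
\item $H'$ is obtained from $\cN'$ by splitting the reticulations in $K$ and deleting the edges in $C'$.
\end{itemize}
The {\it terminals} are the elements of $\{\rho\}\cup X\cup\{r,r^1,r^2:r\in K\}$. Two terminals are {\it linked} if they lie in a common piece of $H$ and also in a common piece of $H'$. This is an equivalence relation. The {\it excess} of the comparison is the number of terminals minus the number of equivalence classes.

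\begin{lemma}\label{l:track}
For any choice of $C$ and $C'$, there is a comparison whose excess $\lambda$ satisfies
$$d(\cN,\cN')\ge n+2k-\lambda-|C|-|C'|.$$
\end{lemma}

\begin{proof}
Let $(\cN=\cN_0,\cN_1,\ldots,\cN_\ell=\cN')$ be a shortest SNPR sequence. A reticulation persists along the sequence until an SNPR$^-$ suppresses it. When an edge entering it is subdivided, merged with another edge, or regrafted, we pass the name of that edge on to the edge that takes over its head. Let $K$ be the set of reticulations of $\cN$ that are never suppressed, and let $j=k-|K|$. For each of the other $j$ reticulations of $\cN$, call the incoming edge that is deleted when it is suppressed {\it doomed}. Then $j$ of the operations delete doomed edges and, as $\cN'$ has $k$ reticulations, at least $j$ of the operations are SNPR$^+$.

Define $H$ by deleting the doomed edges and the edges in $C$. Before $C$ is deleted, every vertex outside $K\cup\{\rho\}$ has in-degree one. Hence $H$ has at most $|K|+1+|C|$ pieces.

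Starting with $H_0=H$, we define a spanning subgraph $H_i$ of the digraph obtained from $\cN_i$ by splitting $K$. An edge that is not affected by the $i$-th operation keeps its status. The two halves of a subdivided edge are included precisely if that edge was. An edge created by suppressing a vertex is included precisely if both edges that it replaces were. No other new edge is included. In particular, no $H_i$ contains a doomed edge.

Consider the partition of the terminals according to the pieces of $H_i$. Subdividing an edge, suppressing a vertex, and adding an edge that is not included do not change this partition. Deleting an edge at most divides one block into two, and it does nothing if the edge is doomed. So at most $\ell-2j$ operations change the partition, and each of them divides one block into two. Finally, delete the edges in $C'$ from $H_\ell$, which gives a subgraph of $H'$. The resulting partition has at most
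$$|K|+1+|C|+(\ell-2j)+|C'|$$
blocks, and any two terminals in the same block are linked. On the other hand, there are $n+1+3|K|-\lambda$ equivalence classes. Comparing the two numbers and using $|K|+j=k$ gives the result.
\end{proof}

We next construct the first network of the extremal pair. Let $X=\{x_1,\ldots,x_n\}$, assume that $n+k\ge2$, and set
$$g=\lceil\sqrt{n+k}\,\rceil,\qquad h=\max\{0,\lceil(k-n)/2\rceil\},\qquad c=k-h.$$
Then $0\le c\le n+h$ and $2c\le n+k$. Let $\cU$ be a caterpillar with $n+k$ pendant edges $e_1,\ldots,e_{n+k}$. We say that $e_j$ and $e_{j'}$ are in the same {\it row} if $j\equiv j'\pmod{2g+2}$ and either both or neither of $j$ and $j'$ exceed $2c$. There are at most $4g+4$ rows. Arrange the pendant edges along $\cU$ so that each row is consecutive and the row of $e_{n+k}$ is at the bottom. Obtain $\cN$ from $\cU$ in three steps.
\begin{enumerate}[(1)]
\item For $1\le i\le c$, merge the heads of $e_{2i-1}$ and $e_{2i}$ into a reticulation, and give it an outgoing edge $s_i$. For $c<i\le n+h$, set $s_i=e_{c+i}$.
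\item For $1\le i<n$, let the head of $s_i$ be $x_i$.
\item If $h=0$, let the head of $s_n$ be $x_n$. Otherwise, add a directed path $z_1,\ldots,z_h,x_n$, let the head of $s_n$ be $z_1$, and let the head of $s_{n+t}$ be $z_t$ for $1\le t\le h$.
\end{enumerate}
Then $\cN$ is a network on $X$ with $c+h=k$ reticulations. All of its tree vertices lie in $\cU$, and $z_1,\ldots,z_h$ are the only reticulations that can be reached from another reticulation. We say that $e_j$ {\it feeds} $s_i$ if $e_j=s_i$ or $e_j$ enters the reticulation that step (1) places at the tail of $s_i$. If $e_j$ feeds $s_i$ and $e_{j'}$ feeds $s_{i'}$, then $|j-j'|\le2|i-i'|+1$. Hence
\begin{equation}\label{e:rows}
\text{distinct edges that feed $s_i$ and $s_{i'}$ with $|i-i'|\le g$ are in different rows.}
\end{equation}

Let $C$ consist of the root edge, the edge entering $x_n$, the edge leaving $z_t$ for each multiple $t$ of $g$, and at most $4g+3$ edges of $\cU$ whose deletion leaves no piece of $\cU$ with pendant edges from two rows. Then $|C|\le5g+5$.

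\begin{lemma}\label{l:pieces}
For this choice of $\cN$ and $C$, the digraph $H$ of every comparison has the following properties.
\begin{enumerate}[{\rm (i)}]
\item The vertices $\rho$ and $x_n$ are isolated.
\item If $r,r'\in K$, and $r'$ lies in the same piece as $r^1$ or $r^2$, then $r\in\{z_1,\ldots,z_h\}$.
\item If $r\in K$, then $r^1$ and $r^2$ lie in different pieces.
\item If $0<|i-i'|\le g$, then $x_i$ and $x_{i'}$ lie in different pieces.
\item If $h=0$ and $i>k$, then all terminals in the piece of $x_i$ are leaves.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds by the choice of $C$. Every vertex of $H$ has in-degree at most one, and so each piece is a tree that is directed away from its root. Each element of $K$ is the root of its piece, and (ii) follows.

Now suppose that two distinct ends lie in the same piece. Their last common ancestor in $H$ has out-degree two, and so it is a tree vertex of $\cU$. The paths from this vertex to the two ends contain distinct pendant edges $e_j$ and $e_{j'}$. By the choice of $C$, these edges are in the same row.

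If the two ends are $x_i$ and $x_{i'}$, then $i,i'<n$ by (i), and the two edges feed $s_i$ and $s_{i'}$. So (iv) follows from~\eqref{e:rows}. Suppose that the two ends are $r^1$ and $r^2$. If $r$ was created in step (1), then $e_j$ and $e_{j'}$ feed the same $s_i$, contradicting~\eqref{e:rows}. If $r=z_t$, then one of them feeds $s_{n+t}$ and the other feeds $s_{n+t'}$ with $0\le t'<t$. The second path contains the edges leaving $z_{t'+1},\ldots,z_{t-1}$. None of these edges is in $C$, and so $t-t'\le g$. This again contradicts~\eqref{e:rows}, and (iii) follows.

Lastly, let $h=0$ and $i>k=c$. Then $x_i$ is the head of an edge $e_j$ with $j>2c$. It has no reticulation as an ancestor, and so its piece contains no element of $K\cup\{\rho\}$. Each end that belongs to a reticulation is the head of an edge $e_{j'}$ with $j'\le2c$, which is in a different row. This establishes (v).
\end{proof}

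Let $\cT$ be the caterpillar on $X$ whose leaves, from top to bottom, are $x_n,\ldots,x_1$. A {\it bubble} consists of a tree vertex that is joined to a reticulation by two parallel edges.

\begin{proposition}\label{p:lower}
For all $n\ge1$ and $k\ge0$, we have $\Delta(n,k)\ge\mu(n,k)-O(\sqrt{n+k})$.
\end{proposition}

\begin{proof}
We may assume that $n+k\ge2$. Let $\cN$ and $C$ be as above, and obtain $\cN'$ from $\cT$ by inserting $k$ bubbles in series into the root edge. Let $C'$ consist of the edge that leaves the lowest bubble (or $\rho$, if $k=0$), and at most $g$ further edges of $\cT$ whose deletion separates $x_i$ from $x_{i'}$ whenever $|i-i'|>g$.

Consider any comparison. A piece of $H'$ that contains a leaf contains no terminals other than leaves. So, by Lemma~\ref{l:pieces}(iv), no leaf is linked to another terminal. If any other piece of $H'$ contains two or more terminals, then these are among $r^1$, $r^2$, and $r'$, where $r\in K$ and $r'$ is the nearest element of $K\cup\{\rho\}$ above $r$. By Lemma~\ref{l:pieces}(i)--(iii), each equivalence class with more than one element therefore has the form $\{r',r^i\}$ with $r\in\{z_1,\ldots,z_h\}$, and there is at most one such class for each $r$. Thus the excess is at most $h$. By Lemma~\ref{l:track},
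$$d(\cN,\cN')\ge n+2k-h-(6g+6)\ge\mu(n,k)-6g-7.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Combine Propositions~\ref{p:upper} and~\ref{p:lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
The lower bound is given by Proposition~\ref{p:lower}. For the upper bound, a reticulation that has no reticulation as an ancestor can be removed by an SNPR$^-$. So each of the two networks can be turned into a tree by $k$ operations. The rSPR diameter of the set of trees on $X$ is $n-\Theta(\sqrt n)$~\cite{atkins19}, and an rSPR operation is a tail move.
\end{proof}

\section{Tree-child networks}\label{sec:tc}

In this section, we prove Theorem~\ref{t:tc}. To keep all intermediate networks tree-child, we replace components with the well-known partition of a tree-child network into paths that end at leaves (cf.~\cite{francis18b}).

Let $\cN$ be a tree-child network on $X$. For each vertex outside $X$, choose an outgoing edge whose head is not a reticulation. The chosen edges partition the vertices into directed paths $P_x$, one ending at each $x\in X$. We call the other edges {\it links}. Exactly one link leaves each tree vertex, and each link enters the first vertex of a path. Thus $\cN$ is determined by
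\begin{itemize}
\item the leaf $x_0$ whose path starts at $\rho$;
\item the set $A\subseteq X-\{x_0\}$ of leaves whose paths start at a reticulation, so that two links enter $P_x$ if $x\in A$, and one link enters $P_x$ if $x\notin A\cup\{x_0\}$; and
\item for each $x\in X$, the ordered {\it list} of the links that leave $P_x$.
\end{itemize}
Conversely, any such data define a tree-child network, provided that the digraph formed by the links on the set of paths is acyclic. Subject to this condition, transferring one link to any position in any list is a single tail move. Here, placing a link at the start of the list of a leaf $x\notin A\cup\{x_0\}$ means regrafting it to the link that enters $P_x$. Furthermore, deleting one of the two links that enter $P_x$ for some $x\in A$ is an SNPR$^-$, and it removes $x$ from $A$.

\begin{proof}[Proof of Theorem~\ref{t:tc}]
We first establish (i). Describe the two networks $\cN$ and $\cN'$ as above, with $x_0$ and $A$ for $\cN$, and $x_0'$ and $A'$ for $\cN'$. Let $j=|A\cap A'|$, so that $j\ge\max\{0,k+k'-n\}$. After $k-j$ operations SNPR$^-$ on $\cN$ and $k'-j$ on $\cN'$, we may assume that $A=A'$ and $|A|=j$. If $x_0\ne x_0'$, regraft the link of $\cN$ that enters $P_{x_0'}$ to the root edge, and choose this edge at the new tree vertex. So, after at most one further operation, $x_0=x_0'$. Each network now has $n-1+j$ links, and we identify links that enter corresponding paths.

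We now argue as for Lemma~\ref{l:agree}. Let $S$ be a set of links, initially empty, such that the lists of $\cN$ and $\cN'$ agree when restricted to $S$. Among the links outside $S$, choose one, say $e$, that enters a path $P_x$ which is as late as possible in a topological order of the paths of $\cN$. All links that leave $P_x$, or a path that can be reached from $P_x$ in $\cN$, are in $S$. So these paths can also be reached from $P_x$ in $\cN'$. Hence the path that $e$ leaves in $\cN'$ is neither $P_x$ nor one of them. We can therefore transfer $e$ by a tail move so that the lists agree on $S\cup\{e\}$. Repeating this step transforms $\cN$ into $\cN'$ through tree-child networks. The total number of operations is at most
$$(k-j)+(k'-j)+1+(n-1+j)=n+k+k'-j\le\min\{n+k+k',2n\}.$$

We now turn to (ii), where we may assume that $n\ge2$. Let $\cN$ and $C$ be as in Section~\ref{sec:lower}. Since $k\le n-1$, we have $h=0$ and $2c<n+k$. So the child of each reticulation of $\cN$ is a leaf, and the lowest tree vertex is the parent of a leaf. Thus $\cN$ is tree-child.

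Obtain $\cN'$ from $\cT$ by replacing the parent of $x_i$, for each $i>n-k$, with a triangle that has edges $(t_i,u_i)$, $(u_i,r_i)$, and $(t_i,r_i)$. Here $t_i$ takes over the incoming edge, $u_i$ is the new parent of $x_i$, and $r_i$ takes over the other outgoing edge. Then $\cN'$ is a tree-child network with $k$ reticulations. Let $C'$ consist of
\begin{itemize}
\item the edge that leaves the lowest reticulation (or $\rho$, if $k=0$);
\item the edges that enter the leaves $x_i$ with $n-k<i\le k$; and
\item at most $g$ further edges whose deletion separates $x_i$ from $x_{i'}$ whenever $|i-i'|>g$.
\end{itemize}
Then $|C'|\le\max\{0,2k-n\}+g+1$.

Consider any comparison. By Lemma~\ref{l:pieces}(iv), no two leaves are linked. If $x_i$ shares a piece of $H'$ with a terminal that is not a leaf, then $i>k$ by the choice of $C'$, and so the two are not linked by Lemma~\ref{l:pieces}(v). As in the proof of Proposition~\ref{p:lower}, two other terminals in a common piece of $H'$ are among $r^1$, $r^2$, and $r'$ for some $r\in K$ and $r'\in K\cup\{\rho\}$. As $h=0$, they are not linked by Lemma~\ref{l:pieces}(i)--(iii). So the excess is zero, and Lemma~\ref{l:track} gives
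$$d(\cN,\cN')\ge n+2k-\max\{0,2k-n\}-(6g+6)=\min\{n+2k,2n\}-O(\sqrt n).$$
The last statement of the theorem follows from (i), and from (ii) with $k=n-1$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have determined the leading term of the maximum SNPR distance within each tier, and shown that adding and deleting reticulation edges does not change it. For $k>n$, the two error terms in Theorem~\ref{t:main} are far apart. The larger one arises because Lemma~\ref{l:align} cuts the forests into trees of logarithmic size. We do not know whether $\Delta(n,k)=\mu(n,k)+O(\sqrt{n+k})$ in general.

Theorem~\ref{t:main} concerns networks in which parallel edges are allowed, and both of its bounds use them. Tail moves have also been studied for networks without parallel edges~\cite{janssen18}. Since tree-child networks have no parallel edges, Theorem~\ref{t:tc}(ii) raises the lower bound on the diameter of those tiers from $n-\Theta(\sqrt n)$ to $\min\{n+2k,2n\}-O(\sqrt n)$ when $k\le n-1$. Our upper bound does not transfer to that setting, and the leading term there remains open. It is also open for operations that can relocate the head of an edge as well as its tail. Such a move can destroy a reticulation and create another in a single step, and so it would require a different count in Lemma~\ref{l:track}.

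\end{document}
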